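\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ell}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\title{Exceptional primes for the local-global principle for isogenies: bounds in the degree alone and in the root discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field of degree $d$ and discriminant $\Delta_K$. Suppose that an elliptic curve $E/K$ has an $\ell$-isogeny locally almost everywhere but not globally. Anni showed that $\ell\le\max\{|\Delta_K|,6d+1\}$. We prove that $\ell\le\max\{7,|\Delta_K|^{2/d}\}$, with an exponent that is optimal in every even degree. If $E$ has no complex multiplication we prove that $\ell\le10^{14}d^4$, with no condition on $K$. Over all fields of degree at most $d$ together, only finitely many pairs $(\ell,j(E))$ of this kind without complex multiplication have $\ell>22\sqrt d$, and the order $\sqrt d$ is best possible.
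\end{abstract}

\section{Introduction}

An isogeny of prime degree $\ell$ on an elliptic curve $E$ over a number field $K$ reduces to an $\ell$-isogeny at almost every prime of $K$. Sutherland \cite{Sut} asked whether the converse holds, following the work of Katz \cite{Katz} on torsion points. As is customary, we assume throughout that $j(E)\neq0,1728$.

\begin{dfn}
The pair $(\ell,j(E))$ is \emph{exceptional} for $K$ if $E$ has no $\ell$-isogeny over $K$, although its reduction has one over the residue field at a set of primes of density one. We then call $\ell$ an \emph{exceptional prime} for $K$.
\end{dfn}

Sutherland showed that $(7,2268945/128)$ is the only exceptional pair for $\Q$. For general fields Anni proved the following.

\begin{thm}[{\cite[Main Theorem, (1) and (2)]{Ann}}]
If $K$ has degree $d$ and discriminant $\Delta_K$, then every exceptional prime for $K$ is at most $\max\{|\Delta_K|,6d+1\}$, and $K$ has finitely many exceptional pairs with $\ell>7$.
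\end{thm}

Banwait and Cremona \cite[Question 1.4]{BC} asked which primes $\ell\equiv1\bmod4$ are exceptional for $\Q(\sqrt\ell)$ with dihedral image, a case in which this bound says nothing. Vogt \cite{Vog} found that curves with complex multiplication (CM) give arbitrarily large exceptional primes in bounded degree. We show that they are the only curves to do so, and we determine the correct dependence on the discriminant.

\begin{main}
Let $K$ be a number field of degree $d$ and discriminant $\Delta_K$.
\begin{enumerate}[$(1)$]
\item The product of the exceptional primes $\ell>7$ for $K$ is at most $|\Delta_K|^{2/d}$. For each even $d$ the exponent $2/d$ is optimal, even for a single prime.
\item If $(\ell,j(E))$ is exceptional for $K$ and $E$ has no CM, then
\[\ell\le10^{14}d^4.\]
\item For $\ell>10^{14}d^4$, the pair $(\ell,j(E))$ is exceptional for $K$ if and only if $E$ has CM by an order in a field $F\not\subset K$ in which $\ell$ splits, and either $\ell\equiv1\bmod4$ and $\sqrt\ell\in K$, or $\ell\equiv3\bmod4$ and $KF=K(\sqrt{-\ell})$.
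\item Only finitely many pairs without CM and with $\ell>22\sqrt d$ are exceptional for some field of degree at most $d$. For each prime $\ell\ge5$ with $\ell(\ell+1)\le d$, infinitely many pairs $(\ell,j)$ without CM are exceptional for some such field.
\end{enumerate}
\end{main}

In view of $(4)$, the best statement one could hope for in $(2)$ is $\ell=O(\sqrt d)$. We obtain this only up to finitely many pairs for each $d$, and we do not bound those pairs effectively.

Statement $(2)$ is related to Serre's uniformity question over number fields. Under the weak Bombieri--Lang conjecture, a theorem of Turcas \cite{Tur} gives an ineffective bound depending only on $d$. As reported in \cite[\S1.4]{Tur}, Alp\"oge has announced, so far without proofs, that the mod $\ell$ image of a curve without CM contains $\mathrm{SL}_2(\F_\ell)$ for $\ell>2^{2^{2^{20}}}d^4$. That would give $(2)$ with the same exponent and a far larger constant. Our proofs are unconditional and do not use the announcement.

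Statement $(1)$ comes from a refinement of Anni's study of inertia. The main work is in $(2)$, for which we play an upper bound on the height of $j(E)$ against an isogeny estimate, as Bilu, Parent and Rebolledo did over $\Q$ \cite{BP,BPR}. The idea of drawing height bounds from the rank zero part of $J_0(\ell)$ is due to Parent \cite{Par}, who obtained $O(\ell^5\log\ell)$ for quadratic points not coming from $X_0^+(\ell)(\Q)$, under a conjecture of Brumer. We reach $O(\log\ell)$ as follows.

An exceptional pair with $\ell$ large gives a point $x$ of degree at most $2d$ on $X_0(\ell)$. The series for $L(f,1)$ gives a linear relation in the Jacobian between the Hecke translates of the conjugates of $x$. The series for $f(i/\sqrt\ell)$ gives another relation, whose coefficients are positive and decay more slowly. Combining the two, we find an effective real divisor of degree $O(d\ell^{3/4})$ which avoids $x$ and is equivalent to $x$ modulo the cusps. As in Mumford's gap principle \cite{Mum}, the positivity of intersection numbers then bounds the height of $x$.

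Section 2 collects the results that we quote. Section 3 proves the bound in $(1)$ and normalizes $E$ in its isogeny class. Section 4 establishes a height inequality on $X_0(\ell)$, from which we deduce $(2)$ in Section 5. Section 6 proves $(4)$, and Section 7 proves $(3)$ and the optimality in $(1)$.

\section{Earlier results}

Put $\ell^*=\left(\frac{-1}{\ell}\right)\ell$, and let $H\subset\mathrm{PGL}_2(\F_\ell)$ be the projective image of $\Gal(\Qb/K)$ acting on $E[\ell]$.

\begin{prop}[{\cite[Lemma 1]{Sut}, \cite[Section 3]{Ann}, \cite[Propositions 1.1 and 1.3]{BC}}]\label{group}
The pair $(\ell,j(E))$ is exceptional if and only if every element of $H$ has a fixed point in $\mathbb P^1(\F_\ell)$ and $H$ has none. In that case $\ell\ge5$, the order of $H$ divides $\ell-1$, and:
\begin{enumerate}[$(a)$]
\item if $\sqrt{\ell^*}\notin K$, then $\ell\equiv3\bmod4$, the group $H$ is dihedral of order $2n$ with $n>1$ odd, and its cyclic subgroup of order $n$ has fixed field $K(\sqrt{-\ell})$;
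\item if $\sqrt{\ell^*}\in K$, then $\ell\equiv1\bmod4$ and $H$ is dihedral, $A_4$, $S_4$ or $A_5$.
\end{enumerate}
When $H$ is dihedral it has an orbit of size $2$ in $\mathbb P^1(\F_\ell)$.
\end{prop}

We write $h$ for the absolute logarithmic Weil height and $h_F$ for the stable Faltings height. In each of the usual normalizations, $h_F(E)\le h(j(E))/12+3$.

\begin{thm}\label{isog}
Let $E_1,E_2$ be elliptic curves over a number field of degree $d'$ which are isogenous over $\Qb$, and let $n$ be the least degree of an isogeny between them.
\begin{enumerate}[$(a)$]
\item {\rm(Pazuki \cite[Theorem 1.1]{Paz})} We have $|h(j(E_1))-h(j(E_2))|\le10+12\log n$.
\item {\rm(Gaudron--R\'emond \cite[Th\'eor\`eme 1.4]{GR})} We have
\[n\le10^7d'^2\bigl(\max\{h_F(E_1),985\}+4\log d'\bigr)^2.\]
\end{enumerate}
\end{thm}

\begin{thm}[{Kolyvagin--Logachev \cite{KL}; see also \cite[Corollary 14.3]{Kato}}]\label{rank}
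If $f\in S_2(\Gamma_0(\ell))$ is a newform with $L(f,1)\ne0$, then the corresponding factor of $J_0(\ell)$ has finitely many rational points.
\end{thm}

\begin{thm}[Selberg \cite{Sel}]\label{gap}
On the orthogonal complement of the constants in $L^2(\Gamma_0(\ell)\backslash\mathbb H)$, the spectrum of the Laplacian lies in $[3/16,\infty)$.
\end{thm}

\section{Exceptional pairs and Galois representations}

\subsection{Inertia above $\ell$}

\begin{lem}\label{inertia}
Let $(\ell,j(E))$ be exceptional for $K$, and let $\lambda\mid\ell$ be a prime of $K$ with ramification index $e$. Assume $\ell>6e+1$. Then $E$ is not potentially supersingular at $\lambda$, the group $H$ contains an element of order at least $(\ell-1)/(3e)$, and $e$ is even.
\end{lem}

\begin{proof}
Since $\ell\nmid|H|$, inertia at $\lambda$ acts tamely on $E[\ell]$, so its image is cyclic. As $\ell\ge5$, there is an extension $M/K_\lambda$ of degree at most $3$ such that a quadratic twist of $E_M$ is semistable. Twisting does not change the projective representation. Let $e'\le3e$ be the absolute ramification index of $M$. We apply \cite[\S\S1.9--1.12]{Ser} to the twist.

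Suppose that the reduction is supersingular. If the Newton polygon of multiplication by $\ell$ had two slopes, some torsion point would have valuation $a/(\ell^2-\ell)$, with $a$ an integer and $0<a<e'<\ell$. This contradicts tameness. So inertia acts through the $e'$-th power of a fundamental character of level $2$, and its projective image has order $(\ell+1)/\gcd(\ell+1,e')>2$. Such a number cannot divide $\ell-1$, a contradiction.

The reduction is therefore ordinary or multiplicative, and the projective image of the inertia group of $M$ has order
\[\frac{\ell-1}{\gcd(\ell-1,e')}\ge\frac{\ell-1}{3e}>2.\]
If $e$ were odd, we would be in case $(a)$ of Proposition \ref{group}, with $K(\sqrt{-\ell})/K$ ramified at $\lambda$. The image of inertia in $H$ would be a cyclic group containing a reflection, hence of order $2$. So $e$ is even.
\end{proof}

\begin{cor}
The product of the exceptional primes $\ell>7$ for $K$ is at most $|\Delta_K|^{2/d}$.
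\end{cor}

\begin{proof}
If $\ell>7$ is exceptional, Lemma \ref{inertia} gives $e_\lambda\ge2$ for every $\lambda\mid\ell$. Hence $\mathrm{ord}_\ell(\Delta_K)\ge\sum_\lambda f_\lambda(e_\lambda-1)\ge d/2$.
\end{proof}

\begin{remark}\label{odd}
For odd $d$ some $e_\lambda$ is odd, and we recover the bound $\ell\le6d+1$ of \cite[Theorem 4.3]{Ann}. That bound is stated there whenever $\sqrt{\ell^*}\notin K$, but its proof needs $K(\sqrt{-\ell})/K$ to ramify above $\ell$. Section 7 shows that it can fail in even degree. We do not use it.
\end{remark}

\subsection{Conjugates in an isogeny class}

For isogenous curves $E_1,E_2$ over $\Qb$ without CM, let $\delta(E_1,E_2)$ be the least degree of an isogeny between them. The isogeny of that degree is cyclic, and every other one is an integer multiple of it. Tate modules identify the isogeny class with the restricted product of the vertex sets of the Bruhat--Tits trees $\mathcal T_q$, for $q$ prime. Under this identification $\mathrm{ord}_q\delta$ is the distance in $\mathcal T_q$. The following argument is due to Elkies \cite{Elk}.

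\begin{lem}\label{cube}
Let $E/K$ have no CM and no $\ell$-isogeny over $K$. After changing $E$ by a $K$-isogeny of degree prime to $\ell$, there are a squarefree integer $N$ prime to $\ell$ and a finite $\Gal(\Qb/\Q)$-stable set $\mathcal C$ of curves over $\Qb$, containing $E$, with the following property. For each $E_1\in\mathcal C$, the members of $\mathcal C$ isogenous to $E_1$ are the quotients of $E_1$ by the subgroups of one cyclic group of order $N$.
\end{lem}

\begin{proof}
Let $G\subset\Gal(\Qb/\Q)$ be the stabilizer of the isogeny class of $E$. It preserves $\delta$, so it acts on each $\mathcal T_q$. The orbit of the vertex $E_q$ given by $E$ is finite. Its centre $c_q$, which is a vertex or the midpoint of an edge, is fixed by $G$. We have $c_q=E_q$ for almost all $q$.

The group $\Gal(\Qb/K)$ fixes the path from $E_q$ to $c_q$. If $c_\ell\ne E_\ell$, it would fix a neighbour of $E_\ell$, and $E$ would have an $\ell$-isogeny over $K$. So $c_\ell=E_\ell$. Replace $E$ by the curve whose $q$-component, for each $q$, is the last vertex on this path. The kernel of the cyclic isogeny to that curve is defined over $K$ and has order prime to $\ell$.

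Let $N$ be the product of the primes $q$ for which $c_q$ is a midpoint. Consider the curves whose $q$-component is $c_q$ for $q\nmid N$, and is an end of the edge through $c_q$ for $q\mid N$. They form a $G$-stable set, and we take for $\mathcal C$ the union of its Galois conjugates.
\end{proof}

\section{Heights on $X_0(\ell)$}

In this section $\ell>10^{14}$. Let $X=X_0(\ell)$, with cusps $\infty$ and $0$, Fricke involution $w$, and Hecke correspondences $T_n$. \emph{The index of $T_n$ is always prime to $\ell$.} Let $X_a$ be the fibre of $j\colon X\to\mathbb P^1$ over $a$, viewed as a divisor, so that $X_\infty=(\infty)+\ell(0)$. Put $h(y)=h(j(y))$, with $h=0$ at the cusps.

The function $\Delta(\ell z)/\Delta(z)$ has divisor $(\ell-1)((\infty)-(0))$. Hence the cusps and the fibres $X_a$ have class zero in
\[V=\bigl(\mathrm{Pic}(X_{\Qb})\otimes\R\bigr)/\R\cdot(\infty)\cong J_0(\ell)(\Qb)\otimes\R.\]
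We write $[Y]$ for the class of $Y$ in $V$. The $T_n$ and $w$ act on $V$ through the Hecke algebra $\mathbb T\cong\prod_f\R$, where $f$ runs over the newforms of level $\ell$.

We use the model of $X$ over $\Z$ from \cite{DR}. It is finite over the $j$-line. It is smooth except at the supersingular points in characteristic $\ell$, where two components $C_\infty$ and $C_0$ cross, and $j$ has degrees $1$ and $\ell$ on these components.

Call a point of $X(\Qb)$ \emph{ordinary} if it does not reduce to a supersingular point at any place above $\ell$. This includes the cusps, and it is preserved by $T_n$ and $w$. Let $\Ell$ be the sum of the elliptic points, that is, of the unramified points over $j=0$ and $j=1728$. There are at most four. They are ordinary, because they exist only when $\ell$ splits in the corresponding CM field.

\emph{Fix an ordinary point $x$ which is neither a cusp nor a CM point.}

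\subsection{Local terms}

We work over any number field containing the data at hand. Absolute values extend the usual ones on $\Q$, and $\sum_v$ is the sum over places weighted as in the definition of $h$. Let $y\ne x$ be a point of $X(\Qb)$.

For finite $v$, put $i_v(x,y)=-\log|t(x)-t(y)|_v$ if $y$ lies in the residue disc of $x$, where $t$ identifies that disc with the open unit disc. Otherwise put $i_v(x,y)=0$. For ordinary $y$ define
\[g_v(x,y)=i_v(x,y)\quad(v\nmid\ell),\qquad g_v(x,y)=i_v(x,y)+\frac{12\log\ell}{\ell-1}\,\epsilon_v(x)\epsilon_v(y)\quad(v\mid\ell).\]
Here $\epsilon_v$ equals $\ell/(\ell+1)$ at points reducing to $C_\infty$, and $-1/(\ell+1)$ at points reducing to $C_0$.

For infinite $v$, let $\nu$ be the pullback to $X(\mathbb C)$ of the uniform measure on $|j|=1$, scaled to have mass one. Let $g_v(\cdot,y)=g(\cdot,y)$ be the function with Laplacian $2\pi(\nu-\delta_y)$ and $\nu$-integral zero. It is continuous away from $y$. All these functions are extended linearly in $y$.

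The next lemma is a form of N\'eron's decomposition of the height pairing.

\begin{lem}\label{linear}
There is a linear form $\phi\colon V\to\R$ such that, for all ordinary $y\ne x$,
\[\sum_vg_v(x,y)=\frac{h(x)+h(y)}{\ell+1}+\phi([y]).\]
\end{lem}

\begin{proof}
Use the formula to define $\phi$ on divisors supported on ordinary points other than $x$. It suffices to show that $\phi$ vanishes on $X_\infty$ and on principal divisors. The first follows from $g_v(x,X_\infty)=\log^+|j(x)|_v$.

Let $Y=\dv F$. The norm of $F$ to $\Qb(j)$ has the form $a\prod_y(j-j(y))^{Y(y)}$, over non-cuspidal $y$. Put $M_v=|a|_v\prod_y\max\{1,|j(y)|_v\}^{Y(y)}$. We claim that
\begin{equation}\label{local}
-\log|F(x)|_v=g_v(x,Y)-\frac{\log M_v}{\ell+1}.
\end{equation}
Summing over $v$ then gives $\phi(Y)=0$, by the product formula.

For infinite $v$, the function $\log|F|+g(\cdot,Y)$ is harmonic, so it equals the constant $\int\log|F|\,d\nu$. Jensen's formula gives \eqref{local}.

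For finite $v$, we have $-\log|F(x)|_v=i_v(x,Y)-\log|F|_C$, where $|\cdot|_C$ is the absolute value attached to the component $C$ to which $x$ reduces. If $v\nmid\ell$, then $M_v=|F|_C^{\ell+1}$ and we are done. If $v\mid\ell$, then $M_v=|F|_{C_\infty}|F|_{C_0}^\ell$, so \eqref{local} amounts to
\[\log|F|_{C_0}-\log|F|_{C_\infty}=\frac{12\,b\log\ell}{\ell-1},\]
where $b=\epsilon_v(Y)$ is the degree of the part of $Y$ reducing to $C_\infty$. This holds for $F_0=\Delta(\ell z)/\Delta(z)$, because $|F_0|_{C_\infty}=1$ and $F_0\circ w=\ell^{-12}/F_0$. Replacing $F$ by a scalar multiple of $F^{\ell-1}F_0^{-b}$, we may assume $b=0$ and $|F|_{C_\infty}=1$. If $|F|_{C_0}<1$, then $F$ is regular and vanishes at every supersingular point, so its restriction to $C_\infty$ has more zeros than poles. This is absurd. The same applies to $1/F$, so $|F|_{C_0}=1$.
\end{proof}

The spectral gap is the usual tool for bounding Green functions of modular curves; see \cite{Bru}. We need a one-sided bound that decays with $\ell$.

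\begin{lem}\label{green}
The function $g^+=g+299\log\ell/(\ell+1)$ is non-negative.
\end{lem}

\begin{proof}
Fix $y$, put $p=-g(\cdot,y)$, and let $S=\max p$. Since $p$ is subharmonic off the support of $\nu$, we have $S=p(z_0)$ for some $z_0$ with $|j(z_0)|=1$. Comparing Laplacians and means gives
\begin{equation}\label{trace}
\sum_{z\in X_a}p(z)=\log|a-j(y)|-\log^+|a|-\log^+|j(y)|\le\log2,
\end{equation}
where the middle expression is read as $-\log^+|a|$ if $y$ is a cusp.

Let $\mathcal F$ be the part $\operatorname{Im}z\le2$ of the standard fundamental domain of $\mathrm{SL}_2(\Z)$, and let $\mathcal K\subset X(\mathbb C)$ be its preimage. Then $z_0\in\mathcal K$, and $\mathcal K$ has more than half of the total hyperbolic area $\mathcal A=\pi(\ell+1)/3$. Let $B$ be the operator of averaging over hyperbolic discs of radius $1/5$. Let $C$ be that of averaging over circles of radius $\varrho=6\log\ell$, and put $P=BCB$.

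\emph{The kernel of $P$ is at least $1/(2\mathcal A)$ on $\mathcal K\times\mathcal K$.} At the Laplace eigenvalue $s(1-s)$, the operator $C$ acts by
\[\frac1\pi\int_0^\pi(\cosh\varrho+\sinh\varrho\cos\theta)^{-s}\,d\theta.\]
For real $s$ this is convex and invariant under $s\mapsto1-s$. So for $1/4\le\operatorname{Re}s\le3/4$ its modulus is at most its value at $s=1/4$. That value is at most $2e^{-\varrho/4}$, since $\cosh\varrho+\sinh\varrho\cos\theta\ge e^\varrho(1-\theta/\pi)^2$. By Theorem \ref{gap}, $C$ has norm at most $2\ell^{-3/2}$ on functions of mean zero.

Let $b_z$ be the probability density which represents $B$ at $z$. Every point of $\mathcal F$ lies within distance $0.8$ of $i$. If $\gamma\in\mathrm{SL}_2(\Z)$ moves such a point by at most $2/5$, it moves $i$ by at most $2$. The squares of its entries then sum to at most $2\cosh2<9$, which leaves at most $5^4$ matrices. Our discs have area greater than $1/8$, so $\|b_z\|_2^2\le\sup b_z\le5000$ for $z\in\mathcal K$. The kernel of $P$ at $z,z'\in\mathcal K$ is therefore
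\[\langle b_z,Cb_{z'}\rangle\ge\mathcal A^{-1}-10^4\ell^{-3/2}\ge(2\mathcal A)^{-1}.\]

\emph{We have $(P\log^+|j|)(z_0)\le72\log\ell+21$.} For this we may take $z_0\in\mathcal F$. With $\|f\|=|f|(\operatorname{Im}z)^6$, write
\[\log^+|j|=\log\max\{\|\Delta\|,\|E_4^3\|\}-\log\|\Delta\|.\]
The $q$-expansions give $|\Delta|,|E_4^3|\le10$ on the standard fundamental domain, and $\|\Delta\|\ge10^{-4}$ on $\mathcal F$. The operator $P$ averages over points within distance $\varrho'=\varrho+2/5$ of $z_0$, and their reduced representatives have imaginary part at most $2e^{\varrho'}$. So the first term contributes at most $\log640+6\varrho'$. As $\log|\Delta|$ is harmonic, the second contributes at most $\log10^4+6\varrho'$. This proves the claim.

The function $p+\log^+|j|/(\ell+1)$ is subharmonic on $\mathbb H$, and $S-p\ge0$. The mean value inequality at $z_0$ and the two claims give
\[\frac{72\log\ell+21}{\ell+1}\ge P(S-p)(z_0)\ge\frac1{2\mathcal A}\int_{\mathcal K}(S-p)\ge\frac14\Bigl(S-\frac{\log2}{\ell+1}\Bigr),\]
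where the last step uses \eqref{trace}. Hence $(\ell+1)S\le288\log\ell+85\le299\log\ell$.
\end{proof}

\subsection{A height inequality}

For ordinary $y\ne x$ put
\[I(y)=\sum_vg_v(x,y)+\frac{300\log\ell}{\ell+1}.\]
The correction term at $v\mid\ell$ is at least $-\log\ell/(\ell+1)$, so
\begin{equation}\label{pos}
I(y)\ge\sum_{v\nmid\infty}i_v(x,y)+\sum_{v\mid\infty}g_v^+(x,y)\ge0.
\end{equation}
The ramification of $j$ forces $I$ to be large on the effective divisor
\[Z=X_{j(x)}-x+\tfrac23\Ell+(\infty).\]

\begin{lem}\label{ram}
We have $I(Z)\ge\bigl(\frac{13}6-\frac1\ell\bigr)h(x)-2\log\ell$.
\end{lem}

\begin{proof}
Put
\[m_v=\tfrac23\log^+|j(x)|_v^{-1}+\tfrac12\log^+|j(x)-1728|_v^{-1}+\tfrac{\ell-1}\ell\log^+|j(x)|_v.\]
Then $\sum_vm_v\ge(\frac{13}6-\frac1\ell)h(x)-\frac12\log1729$. By \eqref{pos}, it suffices to prove that $i_v(x,Z)\ge m_v$ for finite $v$, and that $g_v^+(x,Z)\ge m_v-\log(1729\,\ell)$ for infinite $v$.

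Let $v$ be finite. On the residue disc of $x$, either $j$ or $1/j$ is a power series $f$ with integral coefficients and non-constant reduction. Weierstrass preparation gives
\[i_v(x,X_{j(x)}-x)=-\log|f'(x)|_v,\qquad m_v=i_v\bigl(x,\tfrac23X_0+\tfrac12X_{1728}+\tfrac{\ell-1}\ell X_\infty\bigr).\]
The series $f'$ is integral and vanishes on the ramification divisor $\mathrm{Ram}$ of $j$, so $-\log|f'(x)|_v\ge i_v(x,\mathrm{Ram})$. We conclude from the inequality of divisors
\[\mathrm{Ram}+\tfrac23\Ell+(\infty)\ge\tfrac23X_0+\tfrac12X_{1728}+\tfrac{\ell-1}\ell X_\infty.\]

Let $v$ be infinite. Consider the three disjoint discs $|T|<1$, where $T$ is $j$, $j-1728$ or $1729/j$, and put $\kappa=\frac23$, $\frac12$ or $\frac{\ell-1}\ell$ accordingly. If $j(x)$ lies in none of them, then $m_v\le\log1729$ and there is nothing to prove. Otherwise $m_v\le-\kappa\log|T(x)|+\log1729$.

The component containing $x$ of the preimage of the disc is a disc $|s|<1$, with $T=s^k$ and $k\le\ell$. It carries no mass of $\nu$. So for $y$ in it, the non-negative function $g^+(\cdot,y)$ dominates the Green function $\log|(1-\overline{s(y)}s)/(s-s(y))|$ of the disc.

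If $k=1$, the centre occurs in $Z$ with coefficient at least $\kappa$, and it contributes at least $-\kappa\log|T(x)|$. If $k>1$, then $\kappa=(k-1)/k$. With $s=s(x)$, the other points of $X_{j(x)}$ in the disc contribute at least
\[\sum_{\zeta^k=1,\ \zeta\ne1}\log\left|\frac{1-\bar\zeta|s|^2}{(1-\zeta)s}\right|=\log\frac{1-|s|^{2k}}{1-|s|^2}-\log k-(k-1)\log|s|.\]
This is at least $-\kappa\log|T(x)|-\log\ell$.
\end{proof}

By a \emph{Hecke series} we mean a finite sum of expressions $\sum_nc_nT_nz$, where $z$ is ordinary and the real numbers $c_n$ decay exponentially. A Hecke series $Y$ has a coefficient $Y(y)$ at each point $y$, and inequalities between series refer to these coefficients. It also has a class $[Y]\in V$, because each space $\mathbb T[z]$ is finite-dimensional. For $Y\ge0$ put
\[\|Y\|=\sum_yY(y)\bigl(h(x)+h(y)+300\log\ell\bigr).\]

\begin{prop}\label{height}
Let $Y$ be a Hecke series with $[Y]=0$, $Y(x)=0$ and $Y\ge Z$. Then
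\[\Bigl(\frac{13}6-\frac1\ell\Bigr)h(x)-2\log\ell\le\frac{\|Y\|}{\ell+1}.\]
\end{prop}

\begin{proof}
For fixed $z$, the numbers $\phi([T_nz])$ are fixed linear combinations of Hecke eigenvalues, so they grow at most polynomially. By \eqref{pos} and Theorem \ref{isog}$(a)$, we have $\phi([y])\ge-O(\log2n)$ for $y$ in $T_nz$. Hence $\sum_{y\in T_nz}|\phi([y])|$ also grows at most polynomially. We may therefore rearrange the series and obtain $\sum_yY(y)\phi([y])=\phi([Y])=0$. Lemma \ref{linear} and \eqref{pos} now give
\[\frac{\|Y\|}{\ell+1}=\sum_{y\ne x}Y(y)I(y)\ge I(Z),\]
and we apply Lemma \ref{ram}.
\end{proof}

\section{Bounds}

In this section we prove statement $(2)$ of the Main Theorem. We keep the notation of Section 4.

\subsection{Two relations in the Jacobian}

Put $\tau=2\pi/\sqrt\ell$ and $\eta=\sqrt{\tau/\pi}=\sqrt2\,\ell^{-1/4}$. Define
\[\alpha_n=\sum_{i\ge0}(-1)^ie^{-\tau n\ell^i},\qquad\beta_n=\sum_{i\ge0}\frac{e^{-\tau n\ell^i}}{n\ell^i},\]
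and, for integers $k\ge1$,
\[R=2\eta\sum_n\alpha_nT_n,\qquad L=\sum_n\beta_nT_n,\qquad L_k=\sum_n\frac{e^{-k\tau n}}nT_n.\]

\begin{lem}\label{rel}
For every real divisor $\varphi$ we have $[(1+w)R\varphi]=0$. For every real divisor $\psi$ invariant under $\Gal(\Qb/\Q)$ we have $[(1-w)L\psi]=0$.
\end{lem}

\begin{proof}
Let $f=\sum a_nq^n$ be a newform with $f|w=\varepsilon f$, so that $a_{n\ell^i}=(-\varepsilon)^ia_n$. If $\varepsilon=1$, then $f$ vanishes at the fixed point $i/\sqrt\ell$ of $w$, and $R$ has eigenvalue $2\eta f(i/\sqrt\ell)=0$ on $f$. If $\varepsilon=-1$, then $1+w$ kills $f$. Thus $(1+w)R=0$ in $\mathbb T$.

The formula $L(f,1)=(1-\varepsilon)\sum_{n\ge1}a_ne^{-\tau n}/n$ shows that $(1-w)L$ has eigenvalue $L(f,1)$ on $f$. By Theorem \ref{rank} it kills $J_0(\ell)(\Q)\otimes\R$, which contains $[\psi]$.
\end{proof}

For non-cuspidal points without CM, write $y\sim z$ if an isogeny of degree prime to $\ell$ carries $z$ to $y$, and let $\delta(y,z)$ be its least degree. Then $y$ occurs in $T_nz$ once if $n=a^2\delta(y,z)$ for an integer $a$, and not at all otherwise. So the coefficient of $y$ in $Rz$ is $\rho(\delta(y,z))$, where
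\[\rho(m)=2\eta\sum_{a\ge1,\ \ell\nmid a}\alpha_{a^2m}.\]

\begin{lem}\label{est}
Let $z$ be a non-cuspidal ordinary point.
\begin{enumerate}[$(a)$]
\item We have $m^{-1/2}-2\eta\le\rho(m)\le m^{-1/2}$ and $\rho(m)\ge0.6\,e^{-\tau m}m^{-1/2}$.
\item If $z$ has no CM, then $0\le(L-L_k)z\le6\eta\sqrt k\,Rz$.
\item We have $\|(1+w)Rz\|\le\frac{\eta\ell}6\bigl(h(x)+h(z)+330\log\ell\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Put $\rho_0(m)=2\eta\sum_{a\ge1}e^{-\tau a^2m}$. We have $(1-1/\ell)e^{-\tau n}\le\alpha_n\le e^{-\tau n}$. As the terms of $\rho_0$ decrease, those with $\ell\mid a$ make up at most a fraction $1/\ell$ of it. So $(1-2/\ell)\rho_0\le\rho\le\rho_0$.

Comparison with an integral gives $\rho_0(m)\le m^{-1/2}$, and Poisson summation gives $\rho_0(m)\ge m^{-1/2}-\eta$. Moreover $\rho_0(m)\ge\frac23e^{-\tau m}m^{-1/2}$. This follows from the Poisson bound if $\eta\le\frac13m^{-1/2}$, and from the term $a=1$ otherwise.

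$(b)$ We have
\[0\le\beta_n-\frac{e^{-k\tau n}}n\le e^{-\tau n}\Bigl(\min\Bigl\{k\tau,\frac1n\Bigr\}+\frac1{n(\ell-1)}\Bigr).\]
Sum over $n=a^2m$ and compare with an integral in $a$. The result is at most
\[e^{-\tau m}\Bigl(2\sqrt{k\tau/m}+\frac2{m\ell}\Bigr)\le3.6\,\eta\sqrt k\,e^{-\tau m}m^{-1/2}\le6\eta\sqrt k\,\rho(m).\]

$(c)$ The degree of $T_n$ is $\sigma(n)$. For $t>0$,
\[\sum_{n\ge1}\sigma(n)e^{-tn}=\sum_{a\ge1}\frac1{4\sinh^2(ta/2)}\le\frac{\pi^2}{6t^2}.\]
Thus $\sum\sigma(n)e^{-\tau n}\le\ell/24$. Since $\log n\le\frac12\log\ell+e^{\tau n/2}$, we also get $\sum\sigma(n)e^{-\tau n}\log n\le(\ell/24)\log\ell$. By Theorem \ref{isog}$(a)$, the points of $(1+w)T_nz$ have height at most $h(z)+10+12\log(\ell n)$. The bound follows.
\end{proof}

\subsection{An auxiliary divisor}

From now on we suppose that $(\ell,j(E))$ is exceptional for $K$, that $E$ has no CM, and that $\ell>10^{14}d^4$. In particular
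\begin{equation}\label{small}
\eta d<1/2000.
\end{equation}
We normalize $E$ as in Lemma \ref{cube}, which does not change $H$. By Lemma \ref{inertia}, $H$ has an element of order greater than $5$, so it is dihedral. Hence $E$ has two distinct subgroups $A,A'$ of order $\ell$ defined over a quadratic extension of $K$. We take $x=(E,A)$, which is ordinary by Lemma \ref{inertia}.

Let $D$ be the orbit of $x$ under $\Gal(\Qb/\Q)$, viewed both as a set and as a divisor. Then $\deg D\le2d$. Let $\Omega$ be the set of points $y$ with $y\sim z$ for some $z\in D$. Two isogenous members of $\mathcal C$ have $\delta$ prime to $\ell$, so
\[\Omega\cap w\Omega=\emptyset.\]

Distinct points of $D$ may be isogenous, and we need some notation for this. Let $z$ be a point whose curve lies in $\mathcal C$, and let $n\mid N$. Define $w_nz$ as the unique point whose curve lies in $\mathcal C$ and which satisfies $w_nz\sim z$ and $\delta(w_nz,z)=n$. The maps $w_n$ commute with the Galois action. They form an elementary abelian $2$-group with basis $w_q$, for $q\mid N$ prime, and we identify this group with the set of divisors of $N$.

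Let $W$ be the subgroup of those $n$ with $w_nx\in D$. For every $z\in D$, the points $z'\in D$ with $z'\sim z$ are the $w_nz$ with $n\in W$. Their $j$-invariants are distinct conjugates of $j(E)$, so $|W|=2^s\le d$ for some $s\ge0$. By linear algebra over $\F_2$, there is a divisor $Q$ of $N$ with $s$ prime factors such that $n\mapsto\gcd(n,Q)$ maps $W$ bijectively onto the divisors of $Q$. Put
\[r=\sum_{n\in W}n^{-1/2},\qquad\Pi=\sum_{k\mid Q}k^{-1/2}=\prod_{q\mid Q}(1+q^{-1/2}).\]
The sum of $n^{-1/2}$ over any coset of $W$ is at most $\Pi$. The factor $(1+q^{-1/2})^3/2$ exceeds $1$ only for $q\le13$, and its product over these six primes is less than $12$. Hence
\begin{equation}\label{Pi}
1\le r\le\Pi,\qquad\Pi^3\le12\cdot2^s\le12d.
\end{equation}
When $E$ is isogenous to no other conjugate of itself, $Q=r=\Pi=1$.

\begin{prop}\label{aux}
Put
\[\varphi_0=D-\tfrac12x,\qquad\varphi_1=6\eta\Pi\sum_{k\mid Q}k^{-1/2}w_kD,\qquad\varphi=\varphi_0+\varphi_1.\]
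There is a Hecke series $Y^+$ with $[Y^+]=[x]$, $Y^+(x)=0$ and
\[0\le Y^+\le30(1+w)R\varphi+wx.\]
\end{prop}

\begin{proof}
\emph{Step 1: separating isogenous conjugates.} Let $y\sim z$ with $z\in D$. For each prime $q\mid Q$, the edge joining $z$ to $w_qz$ cuts $\mathcal T_q$ into two halves. By the choice of $Q$, exactly one of the points $w_nz$, $n\in W$, lies in the same half as $y$ for every $q\mid Q$. Call this point $y^*\in D$. With $\mu$ the M\"obius function, put
\[U=\sum_{k\mid Q}\frac{\mu(k)}kL_kw_kD.\]

For $z\in D$, the series $k^{-1}L_kw_kz$ is the sum of the quotients $z/C$ with weights $e^{-\tau|C|}/|C|$. Here $C$ runs over the finite subgroups of order prime to $\ell$ which contain the kernel of $z\to w_kz$. By inclusion and exclusion, $U$ retains only those $C$ which contain the kernel of $z\to w_qz$ for no prime $q\mid Q$.

The subgroups with $z/C=y$ are the kernels of $a$ times the cyclic isogeny $z\to y$, for $a\ge1$ prime to $\ell$. Such a subgroup is retained exactly when $\gcd(a,Q)=1$ and $z=y^*$. Therefore, for $y\in\Omega$,
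\[U(y)=u(\delta(y,y^*)),\qquad\text{where}\quad u(m)=\sum_{\gcd(a,\ell Q)=1}\frac{e^{-\tau a^2m}}{a^2m}\le u(1)\frac{e^{-\tau(m-1)}}m.\]
Put $\Lambda=(r-0.36)/u(1)$, so that $\Lambda U$ has coefficient $r-0.36$ at each point of $D$. Since $u(1)\ge1-\tau$ and $r\tau\le d\tau<0.36$, we have $0<\Lambda\le r\le\Pi$.

\emph{Step 2: comparing $R\varphi_0$ with $\Lambda U$.} We claim that
\begin{equation}\label{comp}
(R\varphi_0-\Lambda U)(x)\le-0.14,\qquad(R\varphi_0-\Lambda U)(y)\ge0\quad(y\ne x).
\end{equation}
We use Lemma \ref{est}$(a)$ and \eqref{small} throughout. First, $R\varphi_0(x)\le r-\frac12$, which gives the first inequality. If $y\in D$ and $y\ne x$, then
\[R\varphi_0(y)\ge r-\frac1{2\sqrt2}-2\eta d\ge r-0.36.\]
Now let $y\in\Omega\setminus D$ and $m=\delta(y,y^*)\ge2$. If $\sqrt m\ge4r$, the contribution of $y^*$ alone gives
\[R\varphi_0(y)\ge0.3\,\frac{e^{-\tau m}}{\sqrt m}\ge1.2\,r\,\frac{e^{-\tau m}}m\ge\Lambda U(y).\]
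If $\sqrt m<4r$, the inequality $\delta(y,z)\le m\,\delta(y^*,z)$ gives
\[R\varphi_0(y)\ge\frac{r-\frac12}{\sqrt m}-2\eta d\ge\frac{0.99\,r-0.5}{\sqrt m}\ge\frac{r-0.36}m\ge\Lambda U(y).\]
The third inequality holds because $\sqrt2\,(0.99\,r-0.5)\ge r-0.36$ for $r\ge1$. This proves \eqref{comp}.

\emph{Step 3: combining the relations.} The divisor $\psi=\Lambda\sum_{k\mid Q}\mu(k)k^{-1}w_kD$ is Galois invariant. By Lemma \ref{rel}, the series
\[Y=(1+w)R\varphi-(1-w)L\psi=(R\varphi-L\psi)+w(R\varphi+L\psi)\]
has class zero. Its last two summands are supported on the disjoint sets $\Omega$ and $w\Omega$. Lemma \ref{est}$(b)$ gives
\[-R\varphi_1\le L\psi-\Lambda U\le R\varphi_1.\]
Thus $R\varphi+L\psi\ge R\varphi_0+\Lambda U\ge0$, and $R\varphi-L\psi\ge R\varphi_0-\Lambda U$. By \eqref{comp}, $Y(y)\ge0$ for all $y\ne x$.

By the bound for cosets of $W$ and by \eqref{Pi}, we have $R\varphi_1(x)\le6\eta\Pi^3\le72\eta d<0.036$. Hence
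\[c:=-Y(x)\ge0.14-2R\varphi_1(x)>1/15.\]
Put $Y^+=x+c^{-1}Y$. Then $Y^+\ge0$, $Y^+(x)=0$ and $[Y^+]=[x]$. Finally, $Y(y)+Y(wy)=2R\varphi(y)$ for every $y\in\Omega$, which gives the upper bound for $Y^+$.
\end{proof}

\subsection{Computation of the bound}

\begin{prop}\label{hb}
Under the assumptions of the previous subsection, $h(x)\le2000\log\ell$.
\end{prop}

\begin{proof}
Consider the Hecke series
\[Y=Y^++(X_{j(x)}-x)+(\infty)+(1+w)R\Ell.\]
Its class is zero. We have $Y(x)=0$, since $(1+w)R\Ell$ consists of CM points. Each $T_{a^2}$ contains the identity, so $R\Ell\ge\rho(1)\Ell\ge\frac23\Ell$ and $Y\ge Z$. Thus Proposition \ref{height} applies, and it remains to bound $\|Y\|$.

Put $\Phi=30\varphi+\Ell$. Then
\[Y\le\bigl(X_{j(x)}-x+(\infty)\bigr)+wx+(1+w)R\Phi.\]
We have $\deg\varphi\le2d(1+6\eta\Pi^2)\le2.1\,d$, so $\deg\Phi\le67d$. The points of $w_kD$ have height at most $h(x)+10+12\log k$, and
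\[\sum_{k\mid Q}\frac{\log k}{\sqrt k}=\Pi\sum_{q\mid Q}\frac{\log q}{1+\sqrt q}\le\Pi s\le\Pi\log\ell.\]
So the mean height of the points of $\Phi$, weighted by their coefficients, is at most $h(x)+13\log\ell$. Also $h(wx)\le h(x)+13\log\ell$. By Lemma \ref{est}$(c)$ and \eqref{small},
\begin{align*}
\|wx+(1+w)R\Phi\|&\le\Bigl(1+\frac{67\eta d\,\ell}6\Bigr)\bigl(2h(x)+343\log\ell\bigr)\\
&\le0.006\,\ell\,\bigl(2h(x)+343\log\ell\bigr).
\end{align*}
Moreover $\|X_{j(x)}-x+(\infty)\|\le(\ell+1)(2h(x)+300\log\ell)$. Proposition \ref{height} now gives
\[\Bigl(\frac16-\frac1\ell-0.012\Bigr)h(x)\le305\log\ell,\]
and the result follows.
\end{proof}

\begin{thm}\label{bound}
If $(\ell,j(E))$ is exceptional for a number field of degree $d$ and $E$ has no CM, then $\ell\le10^{14}d^4$.
\end{thm}

\begin{proof}
Suppose not, and keep the notation above. The curves $E/A$ and $E/A'$ are defined over a field of degree $2d$. They are linked by a cyclic isogeny of degree $\ell^2$, which has the least possible degree because there is no CM. By Proposition \ref{hb} and Theorem \ref{isog}$(a)$, we have $h(j(E/A))\le2013\log\ell$, so $h_F(E/A)\le170\log\ell$. Also $985\le170\log\ell$ and $4\log(2d)\le\log\ell$. Theorem \ref{isog}$(b)$ gives
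\[\ell\le\sqrt{10^7}\cdot2d\cdot171\log\ell<1.1\cdot10^6\,d\log\ell.\]
Since $d<\ell^{1/4}/3000$, we get $\ell^{3/4}<400\log\ell$. This is false for $\ell>10^{14}$.
\end{proof}

\section{Finiteness of the exceptional pairs}

We now prove statement $(4)$, using two results on gonality. Frey \cite{Fre} deduced from Faltings' theorem that a curve over a number field $k$, with a $k$-point and with gonality greater than $2d$, has finitely many points of degree at most $d$ over $k$. Abramovich \cite{Abr} proved that the modular curve of a congruence subgroup of index $n$ in $\mathrm{PSL}_2(\Z)$ has gonality at least $7n/800$ over $\mathbb C$.

\begin{thm}
Let $d\ge1$. Only finitely many pairs without CM and with $\ell>22\sqrt d$ are exceptional for some number field of degree at most $d$.
\end{thm}

\begin{proof}
By Theorem \ref{bound} only finitely many primes $\ell$ occur. So we may fix $\ell$, and also the group $H$, written in a basis of $E[\ell]$ with Weil pairing $\zeta_\ell$. Put $k=\Q(\zeta_\ell)$ and $H_0=H\cap\mathrm{PSL}_2(\F_\ell)$. Each pair gives a point above $j(E)$, of degree at most $d$ over $k$, on the curve $X(\ell)/H_0$. This curve has a $k$-rational cusp. Since $|H|\le\ell-1$, its index is at least $\ell(\ell+1)/2$. Its gonality is therefore greater than $7\ell^2/1600>2d$, and Frey's theorem applies.
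\end{proof}

\begin{prop}
For every prime $\ell\ge5$, infinitely many pairs $(\ell,j)$ without CM are exceptional for some field of degree $\ell(\ell+1)$.
\end{prop}

\begin{proof}
The maps $z\mapsto a^2z$ and $z\mapsto a^2/z$, with $a\in\F_\ell^*$, form a subgroup $H$ of index $\ell(\ell+1)$ in $\mathrm{PGL}_2(\F_\ell)$. Each of them has a fixed point, and for $\ell\ge5$ they have none in common. By Hilbert's irreducibility theorem, infinitely many $j\in\Q$ belong to curves without CM whose mod $\ell$ representation is surjective. Each such pair is exceptional for the fixed field of $H$.
\end{proof}

\section{Complex multiplication}

The following description is due to Vogt \cite{Vog}. We include a short proof.

\begin{prop}\label{cm}
Let $E/K$ have CM by an order in $F$, and let $\ell>6d+1$. Then $(\ell,j(E))$ is exceptional for $K$ if and only if $F\not\subset K$, the prime $\ell$ splits in $F$, and either $\ell\equiv1\bmod4$ and $\sqrt\ell\in K$, or $\ell\equiv3\bmod4$ and $KF=K(\sqrt{-\ell})$.
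\end{prop}

\begin{proof}
If $\ell$ does not split in $F$, then $E$ is potentially supersingular above $\ell$, and the pair is not exceptional by Lemma \ref{inertia}. So assume that $\ell$ splits. Being exceptional depends only on the semisimplification of $E[\ell]$, so we may pass to a $K$-isogenous curve with CM by the maximal order. The image of Galois then normalizes a split Cartan subgroup, whose preimage is $\Gal(\Qb/KF)$.

If $F\subset K$, there is an $\ell$-isogeny over $K$. Otherwise there is none: the computation of inertia in the ordinary case of Lemma \ref{inertia} gives an element of projective order greater than $2$, and its two eigenlines are exchanged by the Galois group.

An element outside the Cartan subgroup has trace zero, so it fixes a line exactly when $-\det$ is a square. The pair is thus exceptional exactly when the quadratic character of $K(\sqrt{\ell^*})/K$ takes the value $\left(\frac{-1}\ell\right)$ everywhere outside $\Gal(\Qb/KF)$. This is the stated condition.
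\end{proof}

Statement $(3)$ follows from Proposition \ref{cm} and Theorem \ref{bound}.

To see that the exponent in $(1)$ is optimal, let $d$ be even and fix a field $K_0\subset\R$ of degree $d/2$. For a large prime $\ell\equiv1\bmod8$, put $K=K_0(\sqrt\ell)$. The invariant $8000$ has CM by $\Z[\sqrt{-2}]$, so $(\ell,8000)$ is exceptional for $K$. Since $|\Delta_K|=\Delta_{K_0}^2\ell^{d/2}$, we have
\[\ell=|\Delta_{K_0}|^{-4/d}\,|\Delta_K|^{2/d}.\]
This completes the proof of the Main Theorem.

\begin{remark}
In the same way, $(\ell,8000)$ is exceptional for $\Q(\sqrt{2\ell})$ for every prime $\ell>13$ with $\ell\equiv3\bmod8$. This field does not contain $\sqrt{\ell^*}$, which gives the examples promised in Remark \ref{odd}.
\end{remark}

\end{document}
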